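\documentclass[11pt,reqno]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{case}{Case}[theorem]

\newcommand{\cG}{\mathcal{G}}
\newcommand{\w}{\omega}
\newcommand{\D}{\Delta}

\title[Short proofs for $K_t$ density]{Short proofs for the density of $K_t$'s in graphs of bounded degree and clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kirsch and Radcliffe studied $f_t(\D,\w)$, the supremum of the number of $K_t$'s per vertex in graphs of maximum degree at most $\D$ and clique number at most $\w$. Using Zykov's theorem, they proved that for fixed $t$ and $\w$ the Tur\'an graph $T_\w(\D+\lfloor\frac{\D}{\w-1}\rfloor)$ is asymptotically optimal as $\D\to\infty$, and that it is optimal when $\w-1$ divides $\D$.

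We prove this directly from one double count, in the style of Moon and Moser, and the Cauchy--Schwarz inequality. No extremal theorem is used. We also replace their separate arguments for $\D=\w$ and $\D=\w+1$ by a single shorter one. For $\D=\w+1$ it covers every $4\le t\le\w$, where their results required $t\ge\w-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k_t(G)$ be the number of $t$-cliques in a graph $G$, and let $T_\w(n)$ be the Tur\'an graph with $n$ vertices and $\w$ parts. The classical bound on $k_t(G)$ in terms of the clique number is the following. We quote it only as background.

\begin{theorem}[Zykov \cite{Z49}]
Every graph $G$ with $n$ vertices and no $K_{\w+1}$ satisfies $k_t(G)\le k_t(T_\w(n))$ for all $t$.
\end{theorem}

If the maximum degree is bounded instead, then for $t\ge3$ a disjoint union of complete graphs is best. Cutler and Radcliffe \cite{CR14} proved the corresponding statement for the total number of cliques. Gan, Loh, and Sudakov \cite{GLS15} reduced the statement for each $t\ge 3$ to the case of triangles, which Chase \cite{C20} settled. Chao and Dong \cite{CD22} later treated all $t\ge3$ at once.

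Kirsch and Radcliffe \cite{KR20} imposed both bounds and asked for $f_t(\D,\w)$, the supremum of the density $\rho_t(G)=k_t(G)/|V(G)|$. Their main theorem \cite[Theorem 3.6]{KR20} says that for fixed $t$ and $\w$, as $\D\to\infty$,
\begin{equation}\label{eq:main}
f_t(\D,\w)=(1+o(1))\,\rho_t\Big(T_\w\big(\D+\lfloor\tfrac{\D}{\w-1}\rfloor\big)\Big)
=(1+o(1))\,\frac1t\binom{\w-1}{t-1}\Big(\frac{\D}{\w-1}\Big)^{t-1}.
\end{equation}
The proof applies Zykov's theorem to every neighborhood, expands the clique counts of two different Tur\'an graphs, and computes the limits of the resulting sums. Kirsch \cite{K25} extended \eqref{eq:main} to other subgraphs, again by applying a Tur\'an-type theorem to neighborhoods and comparing two Tur\'an graphs.

After fixing notation in Section~\ref{sec:prelim}, we prove \eqref{eq:main} in Section~\ref{sec:bounds} without any of these steps. We bound the ratio $k_{s+1}(G)/k_s(G)$ by downward induction from $s=\w$, where it is zero, and multiply. The double count that drives the induction is the one behind the Moon--Moser inequality \cite{MM62,KN78}, with the vertex set of the graph replaced by the neighborhood of one vertex of the clique. Iterating that inequality to count cliques is a standard idea (see, for instance, \cite{BN07}), and bounds on such ratios under a degree condition appear in \cite[Section 5]{CR14}.

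In Section~\ref{sec:exact} we reprove the exact results for $\D=\w$ and $\D=\w+1$, which occupy Sections 4 and 5 of \cite{KR20}, and extend the second to all $t\ge4$. Section~\ref{sec:open} lists some remaining questions. The three isolated values computed in \cite[Section 6]{KR20} are not reproved here. References to \cite{KR20} follow the numbering of the arXiv version.

\section{Definitions and preliminaries}\label{sec:prelim}

Throughout, $\D\ge1$ and $2\le t\le\w$; for $t>\w$ every term of \eqref{eq:main} is zero. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $k_t(v)$ for the number of $t$-cliques containing $v$.

\begin{definition}
Let $\cG(\D,\w)$ be the class of graphs with maximum degree at most $\D$ and no $K_{\w+1}$. Let $f_t(\D,\w)$ be the supremum of $\rho_t(G)$ over all $G\in\cG(\D,\w)$ with at least one vertex.
\end{definition}

The class is closed under disjoint unions and under adding isolated vertices. Hence $f_t(\D,\w)$ is also the limit, as $n\to\infty$, of the largest value of $\rho_t$ on its $n$-vertex members. This is how it is defined in \cite{KR20}.

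\begin{definition}
Set $\lambda=\D/(\w-1)$ and $a=\lfloor\lambda\rfloor$. As in \cite{KR20}, the \emph{lower bound graph} is $L=T_\w(\D+a)$.
\end{definition}

Since $\D+a\ge a\w$, every part of $L$ has at least $a$ vertices. Thus $L\in\cG(\D,\w)$, and $\rho_t(L)\le f_t(\D,\w)$.

\section{Bounds on $f_t(\D,\w)$ and Ratios of Clique Counts}\label{sec:bounds}

In this section we prove the main theorem. It is convenient to count \emph{ordered} $s$-cliques, that is, sequences of $s$ pairwise adjacent vertices. Their number is $c_s=s!\,k_s(G)$.

\begin{lemma}\label{lem:ratio}
If $G\in\cG(\D,\w)$ and $1\le s\le\w$, then $c_{s+1}\le(\w-s)\lambda\,c_s$.
\end{lemma}

\begin{proof}
We use downward induction on $s$. The case $s=\w$ holds because $c_{\w+1}=0$. Assume the inequality for some $s\ge2$. We must show that $c_s\le(\w-s+1)\lambda\,c_{s-1}$, so we may suppose $c_s>0$.

Write $d(K)$ for the number of common neighbors of a clique $K$. Every ordered clique $K=(v_1,\dots,v_s)$ satisfies
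\begin{equation}\label{eq:local}
\sum_{i=2}^{s}d(K-v_i)\le\D+(s-2)\,d(K).
\end{equation}
Indeed, the left side counts only neighbors of $v_1$. It counts each common neighbor of $K$ exactly $s-1$ times, and each of the at most $\D-d(K)$ other neighbors of $v_1$ at most once.

Now sum \eqref{eq:local} over all $K$. The numbers $d(K)$ add up to $c_{s+1}$. For each $i$, an ordered $(s-1)$-clique $J$ occurs as $K-v_i$ exactly $d(J)$ times, so by Cauchy--Schwarz
\[
\sum_K d(K-v_i)=\sum_J d(J)^2\ge\frac{c_s^2}{c_{s-1}}.
\]
Dividing the summed inequality by $c_s$ and using the induction hypothesis, we get
\[
(s-1)\frac{c_s}{c_{s-1}}\le\D+(s-2)\frac{c_{s+1}}{c_s}
\le(\w-1)\lambda+(s-2)(\w-s)\lambda=(s-1)(\w-s+1)\lambda.\qedhere
\]
\end{proof}

The asymptotic formula and the exact value in the divisible case \cite[Theorems 3.5 and 3.6]{KR20} now come from one chain of inequalities.

\begin{theorem}\label{thm:main}
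Let $U=\frac1t\binom{\w-1}{t-1}\lambda^{t-1}$. Then
\[
(a/\lambda)^t\,U\le\rho_t(L)\le f_t(\D,\w)\le U.
\]
In particular \eqref{eq:main} holds, and $f_t(\D,\w)=\rho_t(L)=U$ whenever $\w-1$ divides $\D$.
\end{theorem}

\begin{proof}
For $G\in\cG(\D,\w)$, applying Lemma~\ref{lem:ratio} with $s=1,\dots,t-1$ gives
\[
t!\,k_t(G)\le(\w-1)(\w-2)\cdots(\w-t+1)\,\lambda^{t-1}\,|V(G)|,
\]
which says that $\rho_t(G)\le U$. The graph $L$ has $\w$ parts of size at least $a$, and it has $\D+a\le\w\lambda$ vertices. Therefore
\[
\rho_t(L)\ge\binom{\w}{t}\frac{a^t}{\w\lambda}=(a/\lambda)^t\,U.
\]
Finally, $a/\lambda$ tends to $1$ as $\D\to\infty$, and it equals $1$ when $\w-1$ divides $\D$.
\end{proof}

\section{Computing $f_t(r,r)$ and $f_t(r+1,r)$}\label{sec:exact}

In this section we show that $L$ is optimal when
\[
\w=r,\qquad \D=r-1+b,\qquad b\in\{1,2\},\qquad b+2\le t\le r.
\]
Put $n=\D+1=r+b$. Here $a=1$, so $L$ is $K_n$ with $b$ disjoint edges removed.

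As in \cite{KR20}, we argue by induction, deleting a closed neighborhood and describing it by its missing edges. Kirsch and Radcliffe delete it only when no $t$-clique crosses its boundary. Instead we count all the $t$-cliques that meet it, as is done for the degree problem in \cite{C20,CD22}. This removes the need for their full configurations, and for their classification of nearly optimal neighborhoods.

For a graph $H$, let $I(H)$ be the polynomial in which the coefficient of $x^s$ is the number of independent $s$-sets of $H$. Put $y=1+x$, and let $\preceq$ denote coefficientwise comparison. Deleting edges of $H$ can only increase the coefficients of $I(H)$. The first lemma takes the place of the vertex cover counts in \cite[Section 5]{KR20}.

\begin{lemma}\label{lem:poly}
Let $H$ be a graph on $h$ vertices.
\begin{enumerate}
\item If $H$ has at least two edges, then $I(H)\preceq(1+3x+x^2)y^{h-3}$.
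\item If $H$ has at least four edges and no vertex meets them all, then $I(H)\preceq(1+4x+2x^2)y^{h-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), keep only two edges. If they meet we have equality. Otherwise the polynomial is $(1+2x)^2y^{h-4}$, and $(1+3x+x^2)y=(1+2x)^2+x^3$.

For (2), let $u$ be a vertex of maximum degree $d$. Sorting the independent sets by whether they contain $u$ gives $I(H)\preceq I(H-u)+xy^{h-1-d}$. If $d\ge3$, then $H-u$ has an edge, so $I(H)\preceq(1+2x)y^{h-3}+xy^{h-4}$. If $d=2$, then $H-u$ has at least two edges, so $I(H)\preceq(1+3x+x^2)y^{h-4}+xy^{h-3}$. Both bounds equal $(1+4x+2x^2)y^{h-4}$. If $d=1$, then $H$ has four disjoint edges, so $I(H)\preceq(1+2x)^4y^{h-8}$, and
\[
(1+4x+2x^2)y^4=(1+2x)^4+4x^3+13x^4+12x^5+2x^6.\qedhere
\]
\end{proof}

\begin{definition}
A vertex $v$ of $G\in\cG(\D,r)$ is \emph{heavy} if $k_t(v)>t\rho_t(L)$. Add isolated vertices to $G[N(v)]$ until it has $\D$ vertices, and let $H_v$ be the complement of the result.
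\end{definition}

Thus $k_t(v)$ is the coefficient of $x^{t-1}$ in $I(H_v)$. Since $H_v$ has $r-1+b$ vertices and no independent set of size $r$,
\begin{equation}\label{eq:cover}
\text{$H_v$ has an edge, and if $b=2$ then no vertex meets all of its edges.}
\end{equation}

\begin{lemma}\label{lem:heavy}
Let $v$ be heavy, and let $m$ be the number of edges of $H_v$. Then either $m<2b$, or else $t=3$, $m=2$, and $n\ge7$. In both cases $d(v)=\D$.
\end{lemma}

\begin{proof}
If $t=3$, then $b=1$, $k_3(v)=\binom{n-1}{2}-m$, and $3\rho_3(L)=\binom{n-1}{2}-\frac{3(n-2)}{n}$. Hence $m<3-6/n$, which gives the stated alternatives.

Let $t\ge4$, and suppose that $m\ge2b$. By Lemma~\ref{lem:poly} and \eqref{eq:cover},
\[
I(H_v)\preceq Q:=\big(1+(b+2)x+bx^2\big)y^{r-3}.
\]
The cliques of $L$ are counted by $P=(1+2x)^by^{r-b}$, so $t\rho_t(L)$ is the coefficient of $x^{t-1}$ in $P'/n$. For both values of $b$, differentiation gives
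\[
P'-nQ=bx\big((r-b)x-2\big)y^{r-3}.
\]
The coefficient of $x^{t-1}$ on the right is nonnegative, because
\[
2\binom{r-3}{t-2}\le(t-2)\binom{r-3}{t-2}=(r-t)\binom{r-3}{t-3}\le(r-b)\binom{r-3}{t-3}.
\]
So $k_t(v)\le t\rho_t(L)$, a contradiction.

Finally, $\D-1=r-2+b\ge2b$, so both alternatives give $m<\D-1$. An added vertex would have degree $\D-1$ in $H_v$. Hence none was added, and $d(v)=\D$.
\end{proof}

\begin{lemma}\label{lem:meet}
If $v$ is heavy, then at most $k_t(L)$ of the $t$-cliques of $G$ meet $N[v]$.
\end{lemma}

\begin{proof}
Let $S=N[v]$, and let $H$ be the complement of $G[S]$. By Lemma~\ref{lem:heavy}, $|S|=n$, and $H$ consists of $H_v$ and the isolated vertex $v$. It has $m\le b+1$ edges. By the degree bound, each $u\in S$ has at most $d_H(u)$ neighbors outside $S$. Call a $t$-clique \emph{crossing} if it has vertices both inside and outside $S$.

Suppose first that there is no crossing clique. By \eqref{eq:cover}, either $H$ has $b$ disjoint edges, or $b=2$ and $H$ contains a triangle. In the first case $G[S]$ is a subgraph of a copy of $L$. In the second, $I(H)\preceq(1+3x)y^{n-3}\preceq(1+2x)^2y^{n-4}$. Either way $k_t(G[S])\le k_t(L)$, and we are done.

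Now suppose that a crossing clique has $i$ vertices in $S$. These vertices are independent in $H$, and each has degree at least $t-i$ in $H$. Therefore
\begin{equation}\label{eq:cross}
m\ge i(t-i)\ge t-1\ge b+1\ge m,
\end{equation}
and equality holds throughout. This leaves two cases. In each, $G[S]$ will be a copy of $L$ with one edge $e$ deleted, and we check that the crossing cliques are no more numerous than the $t$-cliques of $L$ containing $e$.

\begin{case}
$b=1$, $t=3$, and $m=2$.

By Lemma~\ref{lem:heavy} we have $n\ge7$, so every edge of $L$ lies in at least $n-3\ge4$ triangles. At most four edges of $G$ leave $S$, and a crossing triangle is determined by the two of them that it contains. If at most three edges leave, there are at most three crossing triangles. If four leave, then for each edge $pq$ of $H$ some edge leaves from $p$ and another from $q$, and these two lie in no common triangle. So there are at most $\binom42-2=4$ crossing triangles.
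\end{case}

\begin{case}
$b=2$, $t=4$, and $m=3$.

Equality in \eqref{eq:cross} gives $i\in\{1,3\}$, and \eqref{eq:cover} rules out $i=1$. So every crossing clique contains three leaves of $H$, one from each edge. It is determined by them, since a leaf has at most one neighbor outside $S$. As every edge of $H$ contains a leaf, $H$ is a union of disjoint stars, and by \eqref{eq:cover} there are two possibilities.

If the edges of $H$ are $pq$, $pq'$, and $ww'$, there are at most two crossing cliques. Take $e=pq'$. It lies in $\binom{n-3}{2}-1\ge2$ of the $4$-cliques of $L$, since $n\ge6$.

If the three edges are disjoint, there are at most eight crossing cliques. Also $n\ge7$, since $v$ is isolated in $H$. Take $e$ to be any of the three edges. It lies in $\binom{n-2}{2}-2\ge8$ of the $4$-cliques of $L$.\qedhere
\end{case}
\end{proof}

The next theorem contains Theorems 4.5, 5.3, and 5.6 of \cite{KR20}.

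\begin{theorem}\label{thm:exact}
For $3\le t\le r$ we have $f_t(r,r)=\rho_t(T_r(r+1))$, and for $4\le t\le r$ we have $f_t(r+1,r)=\rho_t(T_r(r+2))$.
\end{theorem}

\begin{proof}
We show by induction on $|V(G)|$ that $k_t(G)\le\rho_t(L)\,|V(G)|$ for all $G\in\cG(\D,r)$. If $G$ has no heavy vertex (in particular, if it has no vertices), this follows from $t\,k_t(G)=\sum_v k_t(v)$. Otherwise delete $N[v]$ for a heavy vertex $v$. By Lemmas~\ref{lem:heavy} and~\ref{lem:meet}, this removes exactly $n$ vertices and at most $k_t(L)=\rho_t(L)\,n$ of the $t$-cliques. The induction hypothesis finishes the proof.
\end{proof}

\section{Open Problems}\label{sec:open}

The table compares the ranges in which $f_t(\D,\w)=\rho_t(L)$ is proved in \cite{KR20} and here. We have not found the cases $\D=\w+1$, $4\le t\le\w-2$ in earlier work.

\medskip
\begin{center}
\begin{tabular}{llll}\toprule
Condition on $\D$ & Range in \cite{KR20} & Range here & Theorem\\ \midrule
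$(\w-1)\mid\D$ & $2\le t\le\w$ & $2\le t\le\w$ & \ref{thm:main}\\
$\D=\w$ & $3\le t\le\w$ & $3\le t\le\w$ & \ref{thm:exact}\\
$\D=\w+1$ & $\max(4,\w-1)\le t\le\w$ & $4\le t\le\w$ & \ref{thm:exact}\\ \bottomrule
\end{tabular}
\end{center}
\medskip

The condition $t\ge4$ in the last row cannot simply be dropped. Kirsch and Radcliffe showed that $f_3(5,4)=16/7$ and $f_3(6,5)=4$, whereas $L$ has triangle density $2$ and $25/7$ in these cases. It would be interesting to know for which $r$ the graph $T_r(r+2)$ attains $f_3(r+1,r)$.

Theorems~\ref{thm:main} and~\ref{thm:exact} answer the following question affirmatively for $b=0,1,2$.

\begin{question}
Is $f_t(r-1+b,r)=\rho_t(T_r(r+b))$ whenever $b\ge0$ and $b+2\le t\le r$?
\end{question}

\end{document}
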